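\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mdef}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem})\ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bcat}{\mathsf{B}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\uN}{\underline{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Classification of eight-vertex braid representations in all ranks}
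\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A braid representation of rank $N$ is \emph{parity-conserving} if it conserves the number of occurrences of each of the $N$ colours modulo $2$. For $N=2$ this is the eight-vertex condition. We construct all parity-conserving braid representations in every rank, extending the Martin--Rowell classification of the charge-conserving (six-vertex) ones. We also give a finite invariant that decides when two of them have the same characters. For diagonalisable solutions, and for all charge-conserving solutions, it decides natural isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A braid representation of rank $N$ amounts to an invertible operator $R$ on $V\otimes V$, where $V=\C^N$, obeying the constant Yang--Baxter equation (YBE)
\[
R_1R_2R_1=R_2R_1R_2,\qquad R_1=R\otimes1,\quad R_2=1\otimes R .
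\]
In rank $2$ the solutions of eight-vertex form were found by Hlavat\'y \cite{Hl}, and all solutions by Hietarinta \cite{Hi}. To reach every rank one restricts the shape of $R$. Martin and Rowell \cite{MR} classified the \emph{charge-conserving} solutions, those with $R\ket{ij}$ in the span of $\ket{ij}$ and $\ket{ji}$. They work up to relabelling of the basis and conjugation by diagonal matrices (X-equivalence).

Their theorem leaves two questions. The first is whether a larger class can be solved in all ranks, and a generalised eight-vertex model is suggested, without a definition, in \cite[\S7]{MR}. Two other enlargements have been studied since. Additive charge conservation is solved in rank $3$ \cite{HMR}. For charge conservation with glue there are constructions in rank $3$, but no classification \cite{MAR}.

The second question is which solutions are \emph{naturally isomorphic}, or $\infty$-equivalent, meaning that they give isomorphic representations of every braid group $B_n$ (see \cite[Appendix~A]{MR} and \cite{MRT}). Lechner, Pennig and Wood \cite{LPW} answered this for unitary involutive solutions. Recently Martin and Rowell \cite{MR26} proved that X-equivalence implies natural isomorphism, and compared the rank-$2$ solutions from this point of view.

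In this article we treat both questions for \emph{parity-conserving} operators:
\begin{equation}\label{eq:ansatz}
R\ket{ij}=a_{ij}\ket{ij}+b_{ij}\ket{ji}\quad(i\ne j),\qquad
R\ket{ll}=\sum_k m_{kl}\ket{kk}.
\end{equation}
Charge conservation is the case where the matrix $M=(m_{kl})$ is diagonal. If the number of occurrences of each colour is conserved modulo some integer greater than $1$, then $R$ has the form \eqref{eq:ansatz}. So this is the weakest conservation law of its kind.

Two tools of \cite{MR} are lost. Conjugation by a diagonal matrix no longer preserves the YBE. A solution also need not restrict to a subset of the colours, so the problem does not reduce to rank $3$. Nevertheless the answer, Theorem~\ref{th:main}, is short. In outline:
\begin{enumerate}
\item As in \cite{MR}, the colours are divided into nations, and each nation into ordered counties.
\item In \cite{MR} each county carries a scalar matrix. Here there are five more kinds of county. Four have size $2$. The fifth is of Temperley--Lieb type and has any size $d\ge2$.
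\item Counties can be joined into \emph{leagues}, inside which $M$ turns a pair from a `source' county into a pair from a `sink' county. A league is either a zigzag of consecutive counties in one nation, or a bipartite family of very small nations.
\end{enumerate}
We then attach to each solution a finite labelled graph $\Delta(R)$. Theorem~\ref{th:iso} says that $\Delta(R)$ is a complete invariant for equality of characters. It is also a complete invariant for natural isomorphism among solutions that are diagonalisable or charge-conserving. No genericity assumption is made on the parameters. In particular the $1,4,13,46,154,\dots$ varieties of \cite{MR} reduce to exactly $1,4,9,26,59,\dots$ under natural isomorphism.

Several ingredients are known. The nations and counties, and their derivation from triangles, are from \cite{MR}. The counties of size $2$ are rank-$2$ solutions \cite{Hl,Hi}. Temperley--Lieb solutions built from a rank-one operator are classical (see \cite{Gu}), and assembling Hecke-type counties into a nation is a version of the glueing of \cite{Gu,MM}. Small leagues occur among the examples of \cite{Hi,MAR}, and \cite{MAR} shows that such triangular terms do not affect composition factors. Lemma~\ref{le:ind}(a) is a module form of the state sum in \cite{GR}. The idea of recovering a weighted graph up to `twins' is that of Lov\'asz \cite{Lo}.

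The paper is arranged as follows. Section~\ref{s:target} gives the constraint equations. Section~\ref{s:constr} gives the recipe for solutions and states the theorems. Theorem~\ref{th:main} is proved in Sections~\ref{s:first} and~\ref{s:concl}, without using earlier classifications, and Theorem~\ref{th:iso} in Section~\ref{s:iso}. Section~\ref{s:future} records what remains open.

\section{The target category and the constraints}\label{s:target}

\mdef
Put $\uN=\{1,\dots,N\}$. The operators on the spaces $V^{\otimes n}$ that commute with $g^{\otimes n}$ for every $g=\mathrm{diag}(\pm1,\dots,\pm1)$ form a monoidal category $\Par^N$. It contains the charge-conserving category $\Match^N$ of \cite{MR}. A parity-conserving braid representation is a strict monoidal functor $F$ from the braid category $\Bcat$ to $\Par^N$ with $F(1)=1$. By Artin's presentation it is the same as an invertible $R=F(\sigma)$ of the form \eqref{eq:ansatz} obeying the YBE. From now on we call such an $R$ a \emph{solution}.

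\mdef
We regard $\uN$ as the vertex set of a complete graph. Then $R$ is the direct sum of $M$ and the edge matrices $A(i,j)$, and all of these are invertible. We write
\[
A(i,j)=\begin{pmatrix}a_{ij}&b_{ji}\\ b_{ij}&a_{ji}\end{pmatrix},\qquad
a_{ii}=m_i=m_{ii},\qquad \kappa_{ij}=b_{ij}b_{ji},\qquad \rho_{ij}=b_{ij}/b_{ji},
\]
the last when $\kappa_{ij}\neq0$. Thus $b_{ij}^2=\kappa_{ij}\rho_{ij}$. Two commuting involutions preserve the YBE:
\[
\text{\emph{flip}: }\ a_{ij}\leftrightarrow a_{ji},\ b_{ij}\leftrightarrow b_{ji};
\qquad\qquad
\text{\emph{transpose}: }\ m_{ij}\leftrightarrow m_{ji},\ b_{ij}\leftrightarrow b_{ji}.
\]

\begin{proposition}\label{pr:constraints}
For $R$ as in \eqref{eq:ansatz} the YBE is equivalent to the following equations together with their images under flip and transpose. For distinct $i,j,k$:
\begin{gather}
b_{ij}(a_{ij}a_{jk}+a_{ji}a_{ik}-a_{ik}a_{jk})=0,\label{S1}\\
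a_{ij}a_{jk}(a_{ij}-a_{jk})=a_{ik}(\kappa_{jk}-\kappa_{ij}).\label{S2}
\end{gather}
For $k\ne l$:
\begin{gather}
a_{kl}a_{lk}(a_{kl}-a_{lk})=0=m_{kl}m_{lk}(a_{kl}-a_{lk}),\qquad
m_{kl}m_{lk}b_{lk}=a_{kl}a_{lk}b_{kl},\label{E1}\\
m_{kl}\bigl(b_{lk}(m_k-a_{kl})-b_{kl}(m_k-a_{lk})\bigr)=0.\label{E2}
\end{gather}
For distinct $i,k,l$:
\begin{gather}
m_{kl}(b_{ik}b_{li}-b_{ki}b_{il})=0,\label{B0}\\
m_{ki}m_{il}\,b_{li}=m_{kl}\,b_{il}(a_{ki}-a_{li}),\label{B1}\\
m_{ki}m_{il}\,(a_{ki}-a_{il})=m_{kl}(b_{il}^2-b_{ik}^2).\label{B2}
\end{gather}
For all $i,k,l$ with $(k,l)\neq(i,i)$:
\begin{equation}\label{L}
\sum_j m_{kj}a_{ji}m_{jl}=a_{ki}a_{li}m_{kl}+\delta_{kl}\,\kappa_{ik}a_{ki}+(\delta_{ik}+\delta_{il})\,b_{lk}^2m_{kl}.
\end{equation}
\end{proposition}

\begin{proof}
Apply the YBE to $\ket{ijk}$ with distinct letters. The coefficients of $\ket{jik}$ and $\ket{ijk}$ give \eqref{S1} and \eqref{S2}. That of $\ket{ikj}$ gives a flip image of \eqref{S1}, and the others agree identically.

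The remaining words fall into invariant subspaces, one for each $i$, spanned by $\ket{iii}$ and the three families $\ket{kki}$, $\ket{kik}$, $\ket{ikk}$ with $k\ne i$. Fix $i$. Let $a,b,c,d$ be the diagonal matrices with entries $a_{ik},b_{ik},b_{ki},a_{ki}$, and write $M=\sm{m}{y}{x}{M'}$ with $m=m_i$. Then
\[
R_1=\begin{pmatrix}m&y&0&0\\x&M'&0&0\\0&0&d&b\\0&0&c&a\end{pmatrix},\qquad
R_2=\begin{pmatrix}m&0&0&y\\0&d&b&0\\0&c&a&0\\x&0&0&M'\end{pmatrix},
\]
\[
R_1R_2R_1=\begin{pmatrix}
m^3+ydx&m^2y+ydM'&myc+ybd&mya+yb^2\\
m^2x+M'dx&mxy+M'dM'&xyc+M'bd&xya+M'b^2\\
cdx+mbx&cdM'+bxy&ad^2+bM'c&abd+bM'a\\
c^2x+max&c^2M'+axy&acd+aM'c&abc+aM'a
\end{pmatrix}.
\]
We obtain $R_2R_1R_2$ from this by interchanging $a\leftrightarrow d$, $b\leftrightarrow c$, and the second and fourth rows and columns. Now compare blocks. Off their diagonals, blocks $(3,3)$, $(2,3)$, $(2,4)$ give \eqref{B0}, \eqref{B1}, \eqref{B2}, and their diagonals give \eqref{E1}. Block $(1,3)$ gives \eqref{E2}. Blocks $(1,2)$, $(2,1)$, $(2,2)$ give \eqref{L}. Block $(1,1)$ follows from \eqref{E1}. All other blocks are images of these.
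\end{proof}

\section{Constructions for the main Theorems}\label{s:constr}

\subsection{The recipe}

\mdef\label{de:county}
A \emph{county matrix} on a set $C$ of size $d$ is an operator $R_C$ of the form \eqref{eq:ansatz} taken from the following table. The parameters $a,b,h,x,y,\theta$ are nonzero. We write $a_C$ for $a$ when needed.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|l|l}
\text{type}&d&A(i,j)&M_C&\text{conditions}&(\tau,\kappa)\\\hline
\tS&\ge1&a1&a1&&\text{any with }a^2=\tau a+\kappa\\
\tT&\ge2&a1&a1+uv^{T}&\text{see \eqref{eq:TL}}&(a-\theta^2/a,\ \theta^2)\\
\tF&2&\sm abba&\sm{a+h}{y}{x}{a-h}&xy=a^2,\ b^2=a^2+h^2&(2a,\ h^2)\\
\tG&2&\sm a{-b}ba&\sm ayxa&xy=-a^2,\ b^2=a^2&(2a,\ -2a^2)\\
\tW&2&a1&\sm0yx0&&\\
\tH&2&\sm abba&\sm myxm&xy=a^2,\ m^2=b^2\ne a^2&
\end{array}
\]
In type $\tT$ the numbers $\theta_i=u_iv_i$ must satisfy
\begin{equation}\label{eq:TL}
\theta_i=\pm\theta\ \text{ for all }i\in C,\qquad a^2+a\sum_i\theta_i+\theta^2=0 .
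\end{equation}
We exclude from $\tT$ the case $d=2$, $\theta_1=\theta_2$, which belongs to $\tW$. The letters stand for scalar, Temperley--Lieb, free-fermion, Gaussian, swap and Hadamard. The last column gives the relations
\begin{equation}\label{eq:hecke}
R_C^2=\tau R_C+\kappa
\end{equation}
obeyed by the first four types. Taking traces of the non-scalar $2\times2$ blocks shows that $\tW$ and $\tH$ obey no such relation with $\tau\neq0$.

\mdef\label{de:recipe}
The recipe has four steps.

\smallskip\noindent
(i) \emph{Nations and counties.} Partition $\uN$ into nations, and each nation into counties. Choose a total order $\prec$ on the counties of each nation, and a county matrix for each county. For each nation $s$ with more than one county there must be nonzero numbers $\tau_s,\kappa_s$ such that all its counties obey \eqref{eq:hecke} with these values. For distinct nations $s,t$ choose $\kappa_{st}=\kappa_{ts}\ne0$. For vertices we write $i\prec j$ if the county of $i$ precedes that of $j$.

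\smallskip\noindent
(ii) \emph{Leagues.} Choose any number of disjoint leagues, possibly none. A league is a set of at least two counties, each declared a \emph{sink} or a \emph{source}, of one of two kinds.
\begin{itemize}
\item A \emph{zigzag} is a run of consecutive counties of a nation $s$, alternately sinks and sources. They are all singletons, or all of type $\tT$ and of one size $d\ge3$. There is a number $\mu$ with $m_k=\mu$ at every vertex of a sink and $m_l=\tau_s-\mu$ at every vertex of a source. Put $\rho=1-\tau_s/\mu$. The \emph{links} are the pairs (sink, source) of consecutive counties.
\item A \emph{bipartite league} consists of one-county nations, each a singleton or of type $\tW$ with $xy=a^2$. For distinct members $s,t$ we require $a_s^2=a_t^2=\kappa_{st}$, and $\kappa_{su}=\kappa_{tu}$ for each nation $u$ outside the league. Choose $\rho=\pm1$, with $\rho=1$ if some member is a singleton. The links are all pairs (sink, source).
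\end{itemize}

\noindent
(iii) \emph{Edges between counties.} If $i\prec j$ in nation $s$, put $a_{ij}=\tau_s$, $a_{ji}=0$, $\kappa_{ij}=\kappa_s$. If $i,j$ lie in nations $s\ne t$, put $a_{ij}=a_{ji}=0$, $\kappa_{ij}=\kappa_{st}$. Choose factorisations $\kappa_{ij}=b_{ij}b_{ji}$ subject to two rules.
\begin{itemize}
\item If $U$ is a league, or a county not of type $\tS$, and $i$ lies outside $U$, then $\rho_{ik}$ is the same for all vertices $k$ of $U$.
\item If $i,j$ lie in different counties of one league (with $i\prec j$ for a zigzag), then $\rho_{ij}=\rho$.
\end{itemize}

\noindent
(iv) \emph{The matrix $M$.} Its diagonal blocks are the $M_C$. For a link $(C,D)$ the block with rows in $C$ and columns in $D$ is $\gamma_{CD}\,u_Cv_D^T$, with $\gamma_{CD}\in\C$ arbitrary. Here $u=v=1$ for a singleton, and $u,v$ are as in the table for type $\tT$. For type $\tW$ they are right and left eigenvectors of the county's block of $M$, with eigenvalue $\rho a$. All other blocks vanish.

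\begin{theorem}\label{th:main}
For each $N$, the matrices produced by \textup{(\ref{de:recipe})} are precisely the matrices $F(\sigma)$ of the parity-conserving braid representations of rank $N$.
\end{theorem}

Taking all counties of type $\tS$ and no leagues gives the main theorem of \cite{MR}.

\mdef
Example. Let $C,D$ have size $d\ge3$, let $J$ be the $d\times d$ matrix of ones, and let $r^4+dr^2+1=0$. Put $A(i,j)=1$ inside $C$ and $A(i,j)=-r^4$ inside $D$. Together with
\[
A(k,l)=\begin{pmatrix}1-r^4&r\\r^3&0\end{pmatrix}\quad(k\in C,\ l\in D),\qquad
M=\begin{pmatrix}1+r^2J&\gamma J\\0&-r^4-r^2J\end{pmatrix}
\]
this is a zigzag of rank $2d$, with $\rho=r^2$.

\subsection{The invariant}

\mdef\label{de:Delta}
Given a solution $R$, form a labelled complete graph $\Delta(R)$ as follows.

First forget the leagues. A county of type $\tW$ or $\tH$ is a whole nation. Replace it by two singleton nations, each having the old $\kappa$-values towards the other nations. For $\tW$ both singletons have scalar $a$, and their mutual $\kappa$-value is $xy$. For $\tH$ these two numbers are $a+m$ and $(a-m)^2$.

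Each nation $s$ now has a pair $(\tau_s,\kappa_s)$. For a one-county nation we take it from the table, using $(0,a^2)$ in type $\tS$. The \emph{census} of $s$ consists of the number $g$ of its counties of type $\tG$ and a multiset of pairs (eigenvalue, positive real number). The other counties contribute these pairs:
\[
\tS:\ (a,d);\qquad \tT:\ (a,\xi),\ (a,\xi^{-1})\ \text{ where }\xi+\xi^{-1}=d;\qquad \tF:\ (a+b,1),\ (a-b,1).
\]

Call nations $s,t$ \emph{twins} if $\tau_s=\tau_t=0$, $\kappa_s=\kappa_t=\kappa_{st}$, and $\kappa_{su}=\kappa_{tu}$ for all other $u$. Merge each class of twins, adding their censuses. The resulting nations are the vertices of $\Delta(R)$. A vertex is labelled by $(\tau_s,\kappa_s)$ and its census, and an edge by $\kappa_{st}$.

\begin{theorem}\label{th:iso}
Let $R,R'$ be parity-conserving solutions.

\noindent\textup{(I)} They give the same character of $B_n$ for every $n$ if and only if $\Delta(R)\cong\Delta(R')$.

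\noindent\textup{(II)} If each of $R,R'$ is diagonalisable or charge-conserving, then they are naturally isomorphic if and only if $\Delta(R)\cong\Delta(R')$.
\end{theorem}

The hypothesis in (II) cannot simply be dropped. The solution $\ket{ij}\mapsto\ket{ji}$ keeps its $\Delta$, but changes its Jordan form, when we insert $m_{12}=1$.

\begin{corollary}\label{co}
\textup{(I)} Two charge-conserving solutions are naturally isomorphic if and only if they are related by relabelling the basis, X-equivalence, and reordering the counties within nations.

\noindent\textup{(II)} A parity-conserving solution has the characters of a charge-conserving one if and only if it has no county of type $\tG$, and none of type $\tT$ with $d\ge3$.
\end{corollary}

\begin{proof}
(I) For a charge-conserving solution $\Delta$ retains all the data of the recipe except the names of the vertices, the orders $\prec$, and the factorisations $\kappa_{ij}=b_{ij}b_{ji}$. Changing the last is X-equivalence.

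(II) The excluded counties are those that make $g>0$ or put an irrational number in a census. Any other census that occurs is realised by scalar counties: in one nation if $\tau_s\ne0$, and in twin nations if $\tau_s=0$.
\end{proof}

A nation in \cite{MR} is indexed by a composition whose parts are divided between two eigenvalues. By (I), only the underlying unordered pair of integer partitions matters. There are $1,3,5,11,18,\dots$ such pairs of total size $1,2,3,\dots$. Counting multisets of them gives the sequence $1,4,9,26,59,\dots$ of the Introduction.

\section{Proof of Theorem~\ref{th:main}: first steps}\label{s:first}

\subsection{Edges and triangles}

\mdef\label{pa:edges}
Let $R$ be a solution. By \eqref{E1} and invertibility of $A(i,j)$, every edge $ij$ is of one of four kinds:
\[
\begin{array}{cl}
0:& a_{ij}=a_{ji}\ne0,\quad b_{ij}=b_{ji}=0;\\
8:& a_{ij}=a_{ji}\ne0,\quad \kappa_{ij}\ne0,\quad \rho_{ij}=\pm1,\quad m_{ij}m_{ji}=\rho_{ij}a_{ij}^2;\\
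\text{signed}:& \text{exactly one of $a_{ij},a_{ji}$ is nonzero},\quad \kappa_{ij}\ne0,\quad m_{ij}m_{ji}=0;\\
/:& a_{ij}=a_{ji}=0,\quad \kappa_{ij}\neq0,\quad m_{ij}m_{ji}=0 .
\end{array}
\]
Call the first two kinds \emph{short}. On a signed edge write $i\prec j$ if $a_{ij}\ne0$.

\begin{lemma}\label{le:tri}
Suppose that all edge matrices are invertible and of these kinds. Then \eqref{S1}, \eqref{S2} and their images hold if and only if the following do.
\begin{enumerate}
\item[(a)] There is a partition into nations, refined by one into counties, such that the $/$ edges are those between nations and the short edges are those inside counties.
\item[(b)] The relation $\prec$ comes from a total order on the counties of each nation. For $i\prec j$ the numbers $\tau=a_{ij}$ and $\kappa=\kappa_{ij}$ depend only on the nation. On a $/$ edge, $\kappa_{ij}$ depends only on the two nations.
\item[(c)] In a nation with several counties every short edge obeys $A(i,j)^2=\tau A(i,j)+\kappa$.
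\item[(d)] In a county of size at least $3$ all edges are of kind $0$, with the same $a_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $ij$ be a $/$ edge. Then \eqref{S1} and its flip give $a_{ik}a_{jk}=a_{ki}a_{kj}=0$. If neither $ik$ nor $jk$ is $/$, we may therefore assume $i\prec k\prec j$. This contradicts \eqref{S1} for $(i,k,j)$. So nations exist. If $i,k$ lie in one nation and $j$ in another, name them so that $a_{ik}\neq0$. Then \eqref{S2} gives $\kappa_{ij}=\kappa_{jk}$.

Now work in one nation. For $i\prec j$, equation \eqref{S1} and its flip read
\begin{equation}\label{eq:signed}
a_{jk}(a_{ij}-a_{ik})=0,\qquad a_{ki}(a_{ij}-a_{kj})=0 .
\end{equation}
If $ik$ and $jk$ were both short, then $a_{ik}=a_{jk}=a_{ij}$, and \eqref{S2} would give $\kappa_{jk}=\kappa_{ij}\ne0$. But \eqref{S1} for $(j,k,i)$ reads $b_{jk}a_{jk}a_{ki}=0$. So counties exist. By \eqref{eq:signed}, $\prec$ descends to counties and is transitive, and signed edges with a common vertex have the same nonzero $a$-entry. Hence all signed edges have the same entry $\tau$. If $ij$ and $jk$ are signed, the left side of \eqref{S2} vanishes. Arranging $a_{ik}\ne0$ we get $\kappa_{ij}=\kappa_{jk}$. This proves (a) and (b).

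Let $ij$ be short, with $a_{ij}=a$, and let $i,j\prec k$. Then \eqref{S1} and \eqref{S2} become
\[
b_{ij}(2a-\tau)=0,\qquad a^2+\kappa_{ij}=\tau a+\kappa .
\]
These are the entries of the relation in (c). The case $k\prec i,j$ is the flip of this one.

Finally take a triangle inside a county. If $ij$ is of kind $8$, then \eqref{S1} says $a_{ij}^{-1}=a_{ik}^{-1}+a_{jk}^{-1}$. This cannot hold for two edges of the triangle, so $ik$ and $jk$ are of kind $0$. Then \eqref{S2} for $(i,k,j)$ gives $a_{ik}=a_{jk}$, so both equal $2a_{ij}$. Now \eqref{S2} gives $\kappa_{ij}=a_{ij}^2$, making $A(i,j)$ singular. So all three edges are of kind $0$, and \eqref{S2} gives (d).

Conversely assume (a)--(d). If a triangle meets several nations, any product of $a$-entries from two of its edges vanishes, and the equations reduce to the equality of $\kappa$-values in (b). In a triangle inside a nation, \eqref{eq:signed} holds on signed edges by (b). Both sides of \eqref{S2} vanish when $ij$ and $jk$ are signed, and when $k\prec i$. The remaining instances are those just identified with (c), their flips, and those inside a county, which hold by (d).
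\end{proof}

\subsection{Sinks and sources}

Call an entry $m_{kl}$ \emph{external} if $k,l$ lie in different counties. Say that a county is a \emph{sink} if its rows of $M$ contain a nonzero external entry, and a \emph{source} if its columns do.

\begin{lemma}\label{le:sink}
Let $R$ be a solution.

\noindent\textup{(I)} Let $m_{kl}\ne0$ be external, with $k$ in the county $C$. Then $C$ has no edge of kind $8$, and $m_{ki}m_{il}\neq0$ for every other $i\in C$.

\noindent\textup{(II)} No county is both a sink and a source.
\end{lemma}

\begin{proof}
Suppose that $i,k,l$ are distinct, $\kappa_{ik}\kappa_{il}m_{kl}\ne0$ and $e=a_{ki}-a_{li}\ne0$. Equation \eqref{B1} and its transpose give $m_{ki}m_{il}=\rho_{il}\,e\,m_{kl}$ and $\rho_{ik}m_{ki}m_{il}=-e\,m_{kl}$. With \eqref{B0} we obtain
\begin{equation}\label{eq:minus}
\rho_{ik}^2=\rho_{ik}\rho_{il}=-1 .
\end{equation}

(I) If $C=\{i,k\}$ has an edge of kind $8$, then $a_{li}\in\{0,2a_{ki}\}$ by Lemma~\ref{le:tri}. So \eqref{eq:minus} applies, contradicting $\rho_{ik}=\pm1$. Hence $b_{ki}=0$ for $i\in C\setminus\{k\}$. The flip of \eqref{B2} now reads $m_{ki}m_{il}(a_{ik}-a_{li})=m_{kl}b_{li}^2$, which is nonzero.

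(II) By (I), every row of a sink contains a nonzero external entry. So if (II) fails there are external entries with $m_{ki}m_{il}\ne0$. By (\ref{pa:edges}), $k\neq l$. By \eqref{B1}, $m_{kl}\ne0$ and $a_{ki}\ne a_{li}$. Thus $k,l$ lie in different counties, and \eqref{eq:minus} holds. But \eqref{B0} applied to $m_{il}$ and to $m_{ki}$ gives $\rho_{ki}=\rho_{kl}$ and $\rho_{li}=\rho_{lk}$. Hence $\rho_{ik}\rho_{il}=1$, a contradiction.
\end{proof}

\mdef\label{pa:split}
It follows that $M$ is block triangular, with invertible diagonal blocks $M_C$. Moreover $m_{kj}m_{jl}=0$ unless $j$ shares a county with $k$ or $l$. So the instances of \eqref{E2}--\eqref{L} separate into two groups.
\begin{itemize}
\item Those with $k,l$ in the same county contain no external entries. We call them \emph{internal}.
\item Those with $k\in C$ and $l\in D\ne C$ are linear and homogeneous in the block $(m_{kl})_{k\in C,l\in D}$, and contain no other external entries.
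\end{itemize}
In particular the operator $R_C$ formed from $M_C$ and the edges in $C$ is itself a solution.

\section{Proof of Theorem~\ref{th:main}: conclusion}\label{s:concl}

\subsection{The internal equations}

\begin{lemma}\label{le:county}
The solutions with a single county are the county matrices of \textup{(\ref{de:county})}.
\end{lemma}

\begin{proof}
Size $1$ is trivial. Suppose there is an edge of kind $8$, so that $d=2$. Put $b=b_{12}$, $x=m_{21}$, $y=m_{12}$ and $\epsilon=\rho_{12}$, so $xy=\epsilon a^2$. Equations \eqref{E2} and \eqref{L} are
\[
(1-\epsilon)(m_1-a)=0,\qquad m_1^2+a(m_2-m_1)=b^2,\qquad m_1^2+a(\epsilon m_2-m_1)=\epsilon b^2,
\]
and the same with $1\leftrightarrow2$. For $\epsilon=-1$ they say $m_1=m_2=a$ and $b^2=a^2$, which is type $\tG$. For $\epsilon=1$, subtraction gives $(m_1-m_2)(m_1+m_2-2a)=0$. The two factors lead to $\tH$ and $\tF$.

Otherwise all edges are of kind $0$, and only \eqref{L} remains. Rescale so that $a=1$. Put $K=M-1$, $\theta_i=K_{ii}$ and $\Omega=K+K^2=KM$. Let $D_i$ be the identity matrix with its $i$th diagonal entry replaced by $m_i$. Equation \eqref{L} says that $MD_iM$ and $D_iMD_i$ agree away from position $(i,i)$, that is,
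\begin{equation}\label{eq:Omega}
\Omega_{kl}=-\theta_iK_{ki}K_{il}\qquad\text{for }(k,l)\ne(i,i).
\end{equation}
Note that $\Omega=0$ forces $K=0$. If $K$ is diagonal then $\Omega=0$, and we have type $\tS$.

So let $K_{kl}\ne0$ with $k\neq l$. Taking $i=k$ and $i=l$ gives $\Omega_{kl}=-\theta_k^2K_{kl}=-\theta_l^2K_{kl}$. If $\theta_k=\theta_l=0$ then \eqref{eq:Omega} gives $\Omega=0$, which is impossible. Hence $\Omega_{kl}\ne0$, and by \eqref{eq:Omega} row $k$ and column $l$ of $K$ have no zero entry.

If $d\ge3$, repeating this shows that $K$ has no zero entry. So all $\theta_i^2$ have one value $\theta^2$, and $K_{ki}K_{il}=\theta_iK_{kl}$ for $k\ne l$. This identity also holds for $k=l\ne i$, since a third index $j$ gives $K_{ki}K_{ik}K_{kj}=\theta_kK_{ki}K_{ij}=\theta_k\theta_iK_{kj}$. Thus $K$ has rank one. For such a $K$, \eqref{eq:Omega} is equivalent to $1+\tr K+\theta^2=0$, which is type $\tT$.

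If $d=2$, then \eqref{eq:Omega} consists of $1+\theta_1+\theta_2+\theta_1^2=0$, $\ \theta_2+\theta_2^2+xy(1+\theta_1)=0$, and the same with $1\leftrightarrow2$. Either $\theta_1=\theta_2=-1$, which is type $\tW$, or $\theta_2=-\theta_1$ and $xy=\theta_1\theta_2=1$, which is type $\tT$.
\end{proof}

\begin{lemma}\label{le:internal}
In the setting of \textup{(\ref{pa:split})}, let $R_C$ be a county matrix. The internal equations with $k,l\in C$ and $i\notin C$ are equivalent to the following: $M_C^2=\tau M_C+\kappa$ if the nation of $C$ has several counties; and, unless $C$ is of type $\tS$, each $\rho_{ik}$ is independent of $k\in C$.
\end{lemma}

\begin{proof}
Here $m_{ki}m_{il}=0$, and $a_{ki},a_{ik},\kappa_{ik}$ do not depend on $k\in C$. So \eqref{B1} holds, while \eqref{B0} and \eqref{B2} say $m_{kl}(\rho_{ik}-\rho_{il})=0$. Outside type $\tS$ all off-diagonal entries of $M_C$ are nonzero. Equation \eqref{L} says $a_{ki}(M_C^2-a_{ki}M_C-\kappa_{ik})=0$, and its flip is the same with $a_{ik}$ in place of $a_{ki}$.
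\end{proof}

\subsection{Links}

Assume Lemma~\ref{le:tri}(a)--(d), the internal equations, and that no county is both a sink and a source. Fix counties $C\ne D$ and a nonzero block $\Gamma=(m_{kl})$. In this subsection $k\in C$ and $l\in D$.

\begin{lemma}\label{le:link}
The equations containing $\Gamma$ hold if and only if both of the following do.
\begin{enumerate}
\item[(a)] On $C\cup D$ the data are those of a two-county league in \textup{(\ref{de:recipe})}, with link $(C,D)$.
\item[(b)] $(a_{ik},a_{ki},\kappa_{ik},\rho_{ik})=(a_{il},a_{li},\kappa_{il},\rho_{il})$ for all $i\notin C\cup D$.
\end{enumerate}
In that case $M_C\Gamma+\Gamma M_D=\tau\Gamma$ if $C,D$ lie in one nation.
\end{lemma}

\begin{proof}
The statement is invariant under the flip, so assume $a_{lk}=0$. Put $\kappa=\kappa_{kl}$ and $\tau=a_{kl}$, so that $\tau=0$ exactly when the nations differ. If the equations hold, then by Lemma~\ref{le:sink}(I) and its transpose $\Gamma$ has no zero entry, and each of $C,D$ is a singleton or of type $\tT$ or $\tW$. The same is true under (a). So we may assume this. Then $\rho=\rho_{kl}$ is independent of $k,l$ by Lemma~\ref{le:internal}.

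\smallskip\noindent\emph{The equations with $i\in C$.} Put $a=a_C$ and $d=|C|$. Equation \eqref{E2}, equation \eqref{L} and the flip of \eqref{L} are
\begin{gather}
m_k(1-\rho)=\tau,\label{G1}\\
\sum_{j\in C}m_{kj}a_{ji}m_{jl}=\delta_{ik}\,\kappa\rho^{-1}m_{kl},\label{G2}\\
\sum_{j\in C}m_{kj}a_{ij}m_{jl}+\tau(\Gamma M_D)_{kl}=(\tau a_{ik}+\delta_{ik}\,\kappa\rho)\,m_{kl}.\label{G3}
\end{gather}
The two sums are equal. If $d\ge2$, then \eqref{B0}--\eqref{B2} and their images amount to
\begin{equation}\label{G4}
m_{ki}m_{il}=\rho a\,m_{kl}\quad(i\ne k),\qquad \kappa=\rho^2a^2,\qquad \tau=a(1-\rho^2),
\end{equation}
and \eqref{G2} becomes
\begin{equation}\label{G5}
m_k^2+(d-2)\rho a^2=0,\qquad m_k+\rho m_i+(d-2)\rho a=0\quad(i\ne k).
\end{equation}
If $\rho=1$, the first equation makes every $m_k/a$ purely imaginary, so the second forces $d=2$, and then $m_k=0$. If $\rho\ne1$, then \eqref{G1} gives $m_k=a(1+\rho)$, and both equations \eqref{G5} become $\rho^2+d\rho+1=0$. Hence \eqref{G1}, \eqref{G2} and \eqref{G4} hold in exactly three cases:
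\begin{enumerate}
\item $d=1$, $\ \tau=m_k(1-\rho)$ and $\kappa=\rho m_k^2$.
\item $C$ is of type $\tW$, $\ xy=a^2=\kappa$, $\ \tau=0$, $\ \rho=\pm1$ and $M_C\Gamma=\rho a\Gamma$.
\item $C$ is of type $\tT$ with $d=-\rho-\rho^{-1}\ge3$, every $\theta_k$ equals $\theta_C:=\rho a$, $\ \kappa=\theta_C^2$, $\ \tau=a(1-\rho^2)\ne0$, and the columns of $\Gamma$ are multiples of $u_C$.
\end{enumerate}
In case (3) we have $M_C\Gamma=(m_k+(d-1)\theta_C)\Gamma=(\tau-a)\Gamma$. Now subtract \eqref{G2} from \eqref{G3}. The result is $\tau\Gamma M_D=\tau(\tau-m_k)\Gamma$ in case (1), is trivial in case (2), and is $\tau\Gamma M_D=\tau a\Gamma$ in case (3). So in every case \eqref{G3} is equivalent to
\begin{equation}\label{G6}
\tau\,(M_C\Gamma+\Gamma M_D-\tau\Gamma)=0 .
\end{equation}

\smallskip\noindent\emph{The equations with $i\in D$.} These, with the transpose of \eqref{E2}, are obtained by applying flip and transpose together. They give the same three cases for $(D,\Gamma^T,\rho^{-1})$, and \eqref{G6} again.

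If $\tau=0$, each of $C,D$ is in case (2), or in case (1) with $\rho=1$. These are exactly the conditions for a bipartite league.

If $\tau\neq0$, each of $C,D$ is in case (1) or (3). By \eqref{G1} for $C$ and for $D$, $m_k=\mu$ is constant, $m_l=\tau-\mu$, and $\rho=1-\tau/\mu$. So \eqref{G6} becomes
\[
(|C|-1)\theta_C+(|D|-1)\theta_D=0,
\]
where a singleton contributes $0$. This holds for two singletons, and fails if there is exactly one. If there is none, then $|C|=-\rho-\rho^{-1}=|D|$ and $\theta_C=\tau/(\rho^{-1}-\rho)=-\theta_D$, so it holds. Thus we have a zigzag. Conversely a zigzag satisfies (1) or (3). Indeed for a singleton $\rho\mu^2=\mu^2-\tau\mu=\kappa$, while in type $\tT$ we have $\mu=a+\theta_C$ and hence $1-\tau/\mu=\theta_C/a$. The same applies to $D$, because $1-\tau/(\tau-\mu)=\rho^{-1}$.

\smallskip\noindent\emph{The equations with $i\notin C\cup D$.} Here $m_{ki}m_{il}=0$, so \eqref{B0}--\eqref{B2} and their images are equivalent to (b). Given (b), equation \eqref{L} reads $a_{ki}(M_C\Gamma+\Gamma M_D-a_{ki}\Gamma)=0$. If $a_{ki}\neq0$ then $i,k,l$ lie in one nation and $a_{ki}=\tau$, so this is \eqref{G6}. Its flip is treated in the same way.
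\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $R$ be a solution. Lemmas~\ref{le:tri}, \ref{le:sink}, \ref{le:county} and~\ref{le:internal} give everything in the recipe that does not concern leagues. Join two counties when there is a nonzero block of $M$ between them. By Lemma~\ref{le:link}(b), joined counties are either consecutive in one nation or are two whole nations. A connected component of this graph therefore contains joins of only one sort.

Let $C_0,\dots,C_r$ be a path of distinct counties in the graph. By (b), the edges from $C_0$ to $C_r$ have the same values of $\kappa_{ij}$ and $\rho_{ij}$ as those from $C_0$ to $C_1$, and as those from $C_{r-1}$ to $C_r$. Also by (b), a vertex outside a component has the same values towards all vertices of that component. Together with Lemmas~\ref{le:link}(a) and~\ref{le:sink}(II), this says that each component with more than one county is a league and that (iii) and (iv) hold.

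Conversely let $R$ come from the recipe. It is invertible, since $M$ is block triangular and all the $M_C$ and $A(i,j)$ are invertible. Lemma~\ref{le:tri} gives \eqref{S1} and \eqref{S2}. Equation \eqref{E1} holds inside counties by Lemma~\ref{le:county}, and between counties because $a_{kl}a_{lk}=m_{kl}m_{lk}=0$. No county is both a sink and a source, so the other equations separate as in (\ref{pa:split}). The internal ones hold by Lemmas~\ref{le:county} and~\ref{le:internal}. The rest hold by Lemma~\ref{le:link}, whose conditions are met by each link with $\gamma_{CD}\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{th:iso}}\label{s:iso}

We write $\simeq$ for natural isomorphism. Let $H_n$ be the Hecke algebra, the quotient of $\C B_n$ by $\sigma_1^2=\tau\sigma_1+\kappa$, with $\kappa\ne0$. Let $\alpha,\beta$ be the roots of $t^2-\tau t-\kappa$, and put $q=-\beta/\alpha$. We use three known results.
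\begin{itemize}
\item $H_n$ is semisimple if $q=1$ or $q$ is not a root of unity \cite{We}.
\item A trace on $H_n$ is determined by its values on juxtapositions of braids $\sigma_1\cdots\sigma_{r-1}\in B_r$ \cite[\S8.2]{GP}.
\item A county matrix of type $\tF$ is naturally isomorphic to a nation of two singletons with scalars $a+b$ and $a-b$. This is the eight-vertex Proposition of \cite[\S3.2]{MR26}. Its parameter is $h/(a+b)$, and its hypothesis that this has fourth power different from $1$ is our $ab\neq0$.
\end{itemize}
The pure braid group $P_n$ has standard generators $A_{pr}=A_{rp}$, which are conjugates of $\sigma_1^2$. Conjugation by a braid permutes their $P_n$-conjugacy classes as it permutes the strands.

\subsection{Reductions}

\begin{lemma}\label{le:ind}
Let $V=\bigoplus_sV_s$, and let the solution $R$ restrict to $R_s$ on $V_s\otimes V_s$. Suppose one of the following.
\begin{enumerate}
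\item[(a)] For all $s\ne t$, $R$ maps $V_s\otimes V_t$ to $V_t\otimes V_s$, and $R^2$ is a scalar $\kappa_{st}$ there.
\item[(b)] $R^2=\tau R+\kappa$. For all $s\ne t$, $R$ preserves $(V_s\otimes V_t)\oplus(V_t\otimes V_s)$, and its component from the first summand to the second is bijective.
\end{enumerate}
Then the $\simeq$-class of $R$ is determined by these scalars and the $\simeq$-classes of the $R_s$. In case \textup{(a)} the same holds for characters.
\end{lemma}

\begin{proof}
Order the indices $s$ in any way, and put $U=\bigotimes_sV_s^{\otimes n_s}$. The submodule generated by $U$ is the direct sum of all rearrangements of this tensor product, and $V^{\otimes n}$ is the direct sum of these submodules.

In case (a) the submodule is induced from the group of braids preserving each of the intervals of length $n_s$. This group is generated by $\prod_sB_{n_s}$ and the $A_{pr}$ with $p,r$ in different intervals. The latter act on $U$ by the scalars $\kappa_{st}$. So $U$ is determined by the modules $V_s^{\otimes n_s}$, and its composition factors by theirs. In case (b) the submodule is a quotient of the module induced from $U$ along $\bigotimes_sH_{n_s}\subset H_n$. The two have the same dimension.
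\end{proof}

Write $R^0$ for the solution obtained from $R$ by setting every $\gamma_{CD}=0$.

\begin{lemma}\label{le:unlink}
$R$ and $R^0$ have the same characters. If $R$ is diagonalisable then $R\simeq R^0$.
\end{lemma}

\begin{proof}
Rescaling the basis vectors of the sinks multiplies all $\gamma_{CD}$ by any given $t\ne0$. Letting $t\to0$ proves the first claim. For the second, by Lemma~\ref{le:ind}(a) we may assume that $R$ is a single bipartite league or a single nation.

For a bipartite league $(R^0)^2$ is a scalar. As $R$ is diagonalisable with the same eigenvalues, $R^2$ is the same scalar, and $q=1$. For a nation containing a zigzag of type $\tT$, both $R$ and $R^0$ obey \eqref{eq:hecke} by Lemma~\ref{le:link}, and $q=\rho^{\pm2}$ is a positive real number. In both cases $H_n$ is semisimple, so equality of characters suffices.

It remains to remove, one at a time, links $(\{k\},\{l\})$ between singletons of a nation. By the flip, assume $k\prec l$. The matrix $A(k,l)$ is diagonalisable and not scalar, so its eigenvalues $m_k,m_l$ differ. Let $E$ be the matrix unit sending $\ket l$ to $\ket k$, and write $R=R'+\gamma E\otimes E$, where $R'$ lacks this link. Define a diagonal matrix $\varepsilon$ by
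\[
\varepsilon_l=b_{kl}/m_l,\qquad \varepsilon_k=b_{lk}/m_k,\qquad \varepsilon_i=b_{ki}/b_{li}=b_{ik}/b_{il}\quad(i\ne k,l).
\]
We have $\rho_{kl}=-m_l/m_k$ and $\kappa=-m_km_l$. With Lemma~\ref{le:link}(b) this shows that all $\varepsilon_i=\pm1$ and $\varepsilon_k=-\varepsilon_l$. In particular $\varepsilon\otimes\varepsilon$ commutes with $R'$.

So does $Q=E\otimes1+\varepsilon\otimes E$. Indeed $QR'$ and $R'Q$ both kill the words without the letter $l$. They agree on $\ket{li}$ and $\ket{il}$, for $i\neq k,l$, by the choice of $\varepsilon_i$. Since $\tau=m_k+m_l$, both send $\ket{ll}$, $\ket{lk}$, $\ket{kl}$ to $m_l(\ket{kl}+\varepsilon_l\ket{lk})$, $m_k\ket{kk}$, $\varepsilon_km_k\ket{kk}$ respectively.

On $V^{\otimes n}$ take the Jordan--Wigner operators $\psi_p=\varepsilon^{\otimes(p-1)}\otimes E\otimes1^{\otimes(n-p)}$. They anticommute and square to zero. We have shown that $R'_j$ commutes with $\psi_j+\psi_{j+1}$, and with $\psi_p$ for $p\ne j,j+1$. So for $Y=\sum_{p<r}\psi_p\psi_r$ we get
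\[
[Y,R'_j]=[\psi_j\psi_{j+1},R'_j]=(m_l-m_k)\,\psi_j\psi_{j+1},\qquad \psi_j\psi_{j+1}=\varepsilon_l(E\otimes E)_j .
\]
This commutator commutes with $Y$. Hence $e^{cY}R'_je^{-cY}=R_j$ for all $j$, where $c=\varepsilon_l\gamma/(m_l-m_k)$.
\end{proof}

\mdef\label{pa:WH}
The replacements of $\tW$ and $\tH$ in (\ref{de:Delta}) are natural isomorphisms (for $\tW$ see also \cite{MAR,MR26}). For $\tW$, rescale the basis so that $x=y$, and interchange the two basis vectors in every second tensor factor. This gives the stated pair of singletons. For $\tH$, rescale so that $x=y=am/b$, and pass to the basis $\ket1\pm\ket2$. If $m=b$ we get the stated pair. If $m=-b$ we get type $\tW$, with $a+m$ and $(a-m)^2$ in place of $a$ and $xy$.

By Lemma~\ref{le:ind}(a) we may make these replacements inside $R^0$. The result has the form of Lemma~\ref{le:ind}(a), with $s$ running over the vertices of $\Delta(R)$. Each $R_s$ obeys $R_s^2=\tau_sR_s+\kappa_s$, and is not scalar if $\tau_s\ne0$. Write $\chi_s$ for the character of $R_s$, regarded as a linear function on every $\C B_n$. It is multiplicative under juxtaposition.

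\subsection{One vertex}

\begin{lemma}\label{le:census}
Given $(\tau_s,\kappa_s)$, the character $\chi_s$ and the census of $s$ determine each other.
\end{lemma}

\begin{proof}
Drop the subscript $s$. By the result on traces quoted above, knowing $\chi$ is equivalent to knowing $Z=\sum_{n\ge1}\chi(\sigma_1\cdots\sigma_{n-1})t^n$. A nonzero entry of $R$ that fixes one letter of a pair fixes the other. Hence
\[
\chi(\sigma_1\cdots\sigma_{n-1})=\sum_{i_1,\dots,i_n}a_{i_1i_2}a_{i_2i_3}\cdots a_{i_{n-1}i_n}.
\]
Cutting each word where the county changes gives $1+\tau Z=\prod_C(1+\tau Z_C)$ if $\tau\neq0$, and $Z=\sum_CZ_C$ if $\tau=0$. Inside a county $a_{ij}=a+\delta_{ij}(m_i-a)$. So $Z_C=X/(1-aX)$, where $X=\sum_{i\in C}t/(1-(m_i-a)t)$. For the types $\tS,\tT,\tF,\tG$ this is respectively
\[
\frac{dt}{1-adt},\qquad\frac{dt+(\tau-2a)t^2}{1-adt+a^2t^2},\qquad\frac{2t}{1-\tau t-\kappa t^2},\qquad\frac{2t}{1-\tau t}.
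\]
Letting $(a,\xi)$ run over the census, we obtain
\[
Z=\sum\frac{\xi t}{1-a\xi t}\quad(\tau=0),\qquad
1+\tau Z=\Bigl(\frac{1+\tau t}{1-\tau t}\Bigr)^{g}\prod\frac{1+(\tau-a)\xi t}{1-a\xi t}\quad(\tau\ne0).
\]
So the census determines $\chi$.

Conversely, if $\tau=0$ then $g=0$, $a=\pm\sqrt\kappa$ and $\xi>0$, so the poles and residues of $Z$ give the census. Let $\tau\ne0$. We can have $g>0$ only if $\alpha,\beta=\tau(1\pm\sqrt{-1})/2$. Then $\tau$ is not a real multiple of $\alpha$ or $\beta$, so $g$ is the order of the pole at $1/\tau$. The remaining product is $f(-\beta t)/f(\alpha t)$, where
\[
f(t)=\prod_{(\alpha,\xi)}(1-\xi t)\Big/\prod_{(\beta,\xi)}(1+\xi t).
\]
If $\alpha=\beta$ we put all pairs in the numerator. Suppose another census gives $\tilde f$ and the same product. Then $f/\tilde f$ is invariant under $t\mapsto qt$, where $q\ne1$. Its zeros and poles in $\C$ form a finite set of nonzero real numbers, all positive if $q=-1$. Such a set is $q$-invariant only if it is empty. So $f=\tilde f$, and $f$ determines the pairs.
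\end{proof}

\begin{lemma}\label{le:big}
If $\tau_s\ne0$ and $n\ge4$, then the $B_n$-module $V_s^{\otimes n}$ has a composition factor of dimension greater than $1$. Hence $\chi_s(x)\ne0$ for some $x$ in the ideal $J_n\subset\C B_n$ generated by the commutators $yz-zy$.
\end{lemma}

\begin{proof}
Recall that $R_s$ is not scalar. If $\alpha\ne\beta$, then $(\sigma_1-\alpha)(\sigma_3-\beta)$ acts as a nonzero diagonalisable operator. If $\alpha=\beta$, the same is true of $\sigma_1-\sigma_2$, since $(\sigma_1-\sigma_2)^3=\alpha^2(\sigma_1-\sigma_2)$ in $H_n$. Both elements kill every one-dimensional $H_n$-module, so there is a composition factor $L$ of larger dimension. The ideal $J_n$ acts nontrivially on $L$. It therefore contains an element acting as $1$ on $L$ and as $0$ on all composition factors not isomorphic to $L$.
\end{proof}

\subsection{The proof for general solutions}

\begin{proof}[Proof of Theorem~\ref{th:iso}(I)]
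By Lemma~\ref{le:unlink} we may take $R,R'$ in the form (\ref{pa:WH}). If $\Delta(R)\cong\Delta(R')$, the characters agree by Lemmas~\ref{le:ind}(a) and~\ref{le:census}. Suppose conversely that the characters agree. Then so do the composition factors, on any subgroup of $B_n$.

Define the \emph{pattern} $\lambda$ of a simple $P_n$-module as follows: $\lambda(p,r)$ is the scalar by which $A_{pr}$ acts, or the symbol $*$ if it does not act by a scalar. Write $p\approx p'$ if $\lambda(p,r)=\lambda(p',r)$ for all $r\neq p,p'$. This is an equivalence relation.

As a $P_n$-module, $V^{\otimes n}$ is the sum of the spaces $V_f=\bigotimes_pV_{f(p)}$, over maps $f$ from strands to vertices of $\Delta(R)$. If $f(p)=s\ne t=f(r)$, then $A_{pr}$ acts on $V_f$ as $\kappa_{st}$. If $f(p)=f(r)=s$ and $\tau_s=0$, it acts as $\kappa_s$. Suppose the fibres of $f$ are intervals, of lengths $n_s$. When $\tau_s\neq0$ we have $R_s=(R_s^2-\kappa_s)/\tau_s$, so $P_{n_s}$ and $B_{n_s}$ generate the same algebra on $V_s^{\otimes n_s}$. The composition factors of $V_f$ are thus the products $\bigotimes_{\tau_s\ne0}L_s$, with $L_s$ a $B_{n_s}$-composition factor of $V_s^{\otimes n_s}$. Inside the fibre of such an $s$ the pattern is constant: it is $*$ if $\dim L_s>1$, and a scalar otherwise. Conjugating by a braid, we conclude for every $f$ that
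\begin{equation}\label{eq:fibres}
\text{for each composition factor of $V_f$, every fibre of $f$ lies in one $\approx$-class.}
\end{equation}

Number the vertices of $\Delta(R)$ as $1,\dots,c$, and call $j$ \emph{starred} if $\tau_j\ne0$. Take consecutive intervals $I_1,\dots,I_c$ of any lengths $n_j\ge4$. Let $\lambda$ be the pattern equal to $\kappa_{ij}$ between $I_i$ and $I_j$, to $*$ inside a starred $I_j$, and to $\kappa_j$ inside any other $I_j$. Since twins have been merged, its $\approx$-classes are exactly the $I_j$. By Lemma~\ref{le:big} it occurs for $R$, and hence for $R'$. By \eqref{eq:fibres}, $\Delta(R')$ has at least $c$ vertices, and so by symmetry exactly $c$. Therefore, for either solution, $\lambda$ occurs in $V_f$ only when the fibres of $f$ are exactly the $I_j$. Starred intervals must map to starred vertices. By symmetry again, the two graphs have equally many starred vertices.

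Let $\Phi$ be the set of bijections $\phi$ from $\{1,\dots,c\}$ to the vertices of $\Delta(R)$ that preserve stars, edge labels, and $\kappa_j$ at unstarred vertices. Define $\Phi'$ likewise for $\Delta(R')$. These index the spaces $V_f$ in which $\lambda$ occurs.

Let $G\subset B_n$ be the group of braids preserving each $I_j$. It fixes $\lambda$, so by Clifford's theorem either all or none of the $P_n$-constituents of a simple $G$-module have pattern $\lambda$. The $G$-composition factors of $V^{\otimes n}$ with pattern $\lambda$ are the products $\bigotimes_jL_j$, where $\phi\in\Phi$, each $L_j$ is a composition factor of $V_{\phi(j)}^{\otimes n_j}$, and $\dim L_j>1$ for starred $j$. Take their total trace on $x_1\otimes\dots\otimes x_c$, where $x_j\in\C B_{n_j}$, and $x_j\in J_{n_j}$ for starred $j$. Since $J_{n_j}$ kills one-dimensional modules, we get
\begin{equation}\label{eq:dedekind}
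\sum_{\phi\in\Phi}\prod_j\chi_{\phi(j)}(x_j)=\sum_{\phi\in\Phi'}\prod_j\chi'_{\phi(j)}(x_j).
\end{equation}

As the $n_j\ge4$ vary, the tuples $(x_j)$ form a semigroup under componentwise juxtaposition. Each product in \eqref{eq:dedekind} is a multiplicative function on it, and is nonzero by Lemma~\ref{le:big}. Distinct nonzero multiplicative functions are linearly independent (Dedekind--Artin). So the product for the identity of $\Phi$ equals the product for some $\phi\in\Phi'$. Choose a tuple at which it is nonzero, and replace $x_j$ by $x_j\otimes y$ for an arbitrary braid $y$. This shows that $\chi_j=\chi'_{\phi(j)}$ for each $j$.

At a starred vertex the character determines the eigenvalues of $R_j$. It therefore determines $(\tau_j,\kappa_j)$, since $R_j$ is not scalar. So $\phi$ preserves all the pairs $(\tau_j,\kappa_j)$, and by Lemma~\ref{le:census} all the censuses. Thus $\Delta(R)\cong\Delta(R')$.
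\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}(II)]
Necessity follows from (I). For sufficiency we show that $\Delta(R)$ determines $R$ up to $\simeq$. We may remove the links by Lemma~\ref{le:unlink} (a charge-conserving solution has none). By Lemma~\ref{le:ind} we may then replace every county of type $\tW$, $\tH$ or $\tF$ by its pair of singletons. None of this changes $\Delta$. There is no county of type $\tT$ and size $2$, since for it $M_C-a$ is nonzero and nilpotent.

Only types $\tS$, $\tG$, and $\tT$ with $d\geq3$ remain. The census now determines the counties, because the integers in it come from $\tS$ and the irrational numbers from $\tT$. It also determines each county matrix up to a change of basis. For $\tT$, the equations $\theta_i^2=\kappa$ and $\sum_i\theta_i=\tau-2a$ fix the multiset of the $\theta_i$, and rescaling makes every $u_i=1$. For $\tG$ we have $a=\tau/2$, interchanging the basis vectors changes the sign of $b$, and rescaling normalises $x$.

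Now apply Lemma~\ref{le:ind} to the counties at each vertex $s$, using (b) if $\tau_s\ne0$ and (a) if $\tau_s=0$. This determines $R_s$ up to $\simeq$. A last application of Lemma~\ref{le:ind}(a) determines $R$.
\end{proof}

\section{Future directions}\label{s:future}

\begin{enumerate}
\item Solutions that are neither diagonalisable nor charge-conserving are all constructed by Theorem~\ref{th:main}, but we have classified them only up to equality of characters. Which functions of the $\gamma_{CD}$ are invariants of natural isomorphism?
\item One can fix an involution $i\mapsto\bar\imath$ of the colours and let $R$ mix the vectors $\ket{i\bar\imath}$. We have treated the identity involution. The involution $1\leftrightarrow3$ in rank $3$ gives the ansatz of \cite{HMR}, and the general case includes the orthogonal and symplectic $R$-matrices. We do not treat it here.
\item It would be natural to extend the determination of enhancements and link invariants in \cite{GR} to the solutions of (\ref{de:recipe}).
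\end{enumerate}

\begin{thebibliography}{MAR26}

\bibitem[GP00]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GR26]{GR} C.~Galindo and L.~Rodr\'iguez Sierra, Link invariants from charge-conserving Yang--Baxter operators, arXiv:2611.33552.

\bibitem[Gur91]{Gu} D.~I.~Gurevich, Algebraic aspects of the quantum Yang--Baxter equation, \emph{Leningrad Math. J.} 2 (1991), 801--828.

\bibitem[Hie92]{Hi} J.~Hietarinta, All solutions to the constant quantum Yang--Baxter equation in two dimensions, \emph{Phys. Lett. A} 165 (1992), 245--251.

\bibitem[Hla87]{Hl} L.~Hlavat\'y, Unusual solutions to the Yang--Baxter equation, \emph{J. Phys. A} 20 (1987), 1661--1667.

\bibitem[HMR23]{HMR} J.~Hietarinta, P.~Martin and E.~C.~Rowell, Solutions to the constant Yang--Baxter equation: additive charge conservation in three dimensions, arXiv:2310.03816.

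\bibitem[Lov06]{Lo} L.~Lov\'asz, The rank of connection matrices and the dimension of graph algebras, \emph{European J. Combin.} 27 (2006), 962--970.

\bibitem[LPW19]{LPW} G.~Lechner, U.~Pennig and S.~Wood, Yang--Baxter representations of the infinite symmetric group, \emph{Adv. Math.} 355 (2019), 106769.

\bibitem[MAR26]{MAR} P.~Martin, S.~Almateari and E.~C.~Rowell, On higher representation theory via categories of type charge-conserving-with-glue, arXiv:2601.18452.

\bibitem[MM93]{MM} S.~Majid and M.~Markl, Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type, arXiv:hep-th/9308072.

\bibitem[MR21]{MR} P.~Martin and E.~C.~Rowell, Classification of spin-chain braid representations, arXiv:2112.04533.

\bibitem[MR26]{MR26} P.~Martin and E.~C.~Rowell, Notions of equivalence among constant Yang--Baxter operators: to $\infty$-equivalence and beyond, arXiv:2609.38290.

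\bibitem[MRT25]{MRT} P.~Martin, E.~C.~Rowell and F.~Torzewska, A categorical perspective on braid representations, arXiv:2506.07950.

\bibitem[Wen88]{We} H.~Wenzl, Hecke algebras of type $A_n$ and subfactors, \emph{Invent. Math.} 92 (1988), 349--383.

\end{thebibliography}

\end{document}
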